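\documentclass[prd,onecolumn,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\keV}{\,\mathrm{keV}}

\begin{document}

\title{$Y(4260)$ as a mixed charmonium-tetraquark state:\\
leptonic and pionic widths at arbitrary mixing angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We test the QCD sum rule description of the $Y(4260)$ by a mixed charmonium-tetraquark current for all values of the mixing angle. Spectral positivity shows that the angle cannot be fitted to the mass: a mixture saturated by the $Y$ must maximize the sum rule mass. The value $\theta=53^\circ$ used in the literature implies an electronic width of at least $16\keV$, against a limit of $0.58\keV$, and only $68^\circ\lesssim\theta\lesssim74^\circ$ survives. There the mass is $4.3\GeV$, but the state decays strongly into $Z_c(3900)\pi$. A light-cone sum rule gives a partial width of about $0.18\GeV$, or $0.07$--$0.5\GeV$ under variations of the input, and a soft-pion relation gives $0.3\GeV$. These values do not depend on the angle and exceed the measured total width, $(49\pm7)\MeV$. Both difficulties come from the part of the current that is not chirally invariant. We construct an invariant current that has the same mass sum rule and, at this order, has neither difficulty.
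\end{abstract}

\maketitle

\section{Introduction}

The $Y(4260)$ was discovered in $e^+e^-\to J/\psi\pi^+\pi^-$ \cite{babar}. It is now listed as $\psi(4230)$, with mass $4222\MeV$ and total width $(49\pm7)\MeV$ \cite{pdg}; we keep the older name. The charged state $Z_c(3900)$ was found in the same reaction \cite{zc}.

Dias, Albuquerque, Nielsen and Zanetti \cite{dias} studied the $Y$ in QCD sum rules \cite{svz}, mixing a tetraquark current with the charm vector current as proposed in Refs.~\cite{mix}. They reproduced the mass at $\theta=(53.0\pm0.5)^\circ$. Their preprint found $\Gamma(Y\to J/\psi\pi\pi)=(1.0\pm0.2)\MeV$ and rejected the picture. A small partial width does not contradict a large total width, however, and they later obtained $(4.1\pm0.6)\MeV$ and concluded that the picture cannot be ruled out \cite{charm}. The same angle was then applied to $B\to YK$ \cite{bdecay}, and Wang obtained the mass from a similar mixture of tensor currents \cite{wang}. Aliev and Savc\i\ diagonalized the correlator matrix and found a different angle, $(20\pm3)^\circ$ \cite{aliev}. Light-cone sum rules exist for $J/\psi f_0$ and three-body final states \cite{lcsrY}. For $Y\to Z_c\pi$ we know only of model estimates, of a few MeV up to about $10\MeV$ \cite{models}.

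Here we give a test that covers every mixing angle. We first derive exact positivity constraints, valid for any operator, which tie the angle to the electronic width and exclude $53^\circ$. We then derive the sum rule for $Y\to Z_c\pi$, the decay that chiral symmetry relates to this current. Unlike a small partial width, a large one can contradict experiment, and this is what we find at the surviving angles. Finally we extend the result to a family of currents and identify the member that escapes it.

The positivity argument adapts the variational method of lattice spectroscopy \cite{gevp}. The treatment of the pion follows that of heavy-light chiral partners \cite{beh,colangelo}. A qualitative objection to narrow states built from broad constituents was raised in Refs.~\cite{filin}.

\section{Constructing the currents and their chiral partners}

The current of Ref.~\cite{dias} is
\begin{align}
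j_\mu&=\sin\theta\,j^{(4)}_\mu+\cos\theta\,\frac{\qq}{\sqrt2}\,V_\mu,\qquad V_\mu=\bar c\gamma_\mu c,\label{jmix}\\
j^{(4)}_\mu&=\frac{\epsilon_{abc}\epsilon_{dec}}{\sqrt{2n_f}}\sum_q\Big[(q_a^TC\gamma_5c_b)(\bar q_d\gamma_\mu\gamma_5C\bar c_e^T)+(q_a^TC\gamma_5\gamma_\mu c_b)(\bar q_d\gamma_5C\bar c_e^T)\Big].\label{j4}
\end{align}
That work uses one light flavor, $n_f=1$. The isoscalar current has $n_f=2$, which is understood whenever pions are discussed. We neglect the light quark masses.

It is convenient to use Euclidean Hermitian Dirac matrices and the bilinears
\begin{equation}
D=\bar\ell\,i\gamma_5c,\qquad D_0=\bar\ell c,\qquad D^*_\mu=\bar\ell\,i\gamma_\mu c,\qquad D_{1\mu}=\bar\ell\,i\gamma_\mu\gamma_5c .
\end{equation}
Here $\bar\ell=q^TC$ for diquarks and $\bar\ell=\bar q$ for mesons; the Dirac traces are the same in both cases. Barred bilinears have $\bar c$ and $\ell$ in place of $\bar\ell$ and $c$. Define
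\begin{align}
j^{(4)}&=\tfrac{i}{\sqrt2}(D\bar D_1-D_1\bar D),& j'^{(4)}&=\tfrac1{\sqrt2}(D_0\bar D^*+D^*\bar D_0),\label{jj}\\
J^a&=\tfrac1{\sqrt2}(D\tau^a\bar D^*+D^*\tau^a\bar D),& J'^a&=\tfrac i{\sqrt2}(D_0\tau^a\bar D_1-D_1\tau^a\bar D_0),
\end{align}
with a further flavor factor $1/\sqrt2$ in each. For antitriplet diquarks, $j^{(4)}$ is Eq.~(\ref{j4}) up to an overall sign, and $J^a$ is the $1^{+-}$ current used for the $Z_c(3900)$ in Ref.~\cite{diasZ}.

Under $q\to e^{i\varepsilon^a\tau^a\gamma_5/2}q$, and leaving out the factor $\tau^a/2$, the bilinears change by
\begin{equation}
\delta D=-D_0,\qquad\delta D_0=D,\qquad\delta D^*=-iD_1,\qquad\delta D_1=-iD^*.
\end{equation}
The barred ones obey the same rules with $i\to-i$. Hence
\begin{equation}
\delta^aj^{(4)}=-\delta^aj'^{(4)}=-\tfrac12(J^a+J'^a),\qquad\delta^aJ^a=\tfrac12(j^{(4)}-j'^{(4)}),\qquad\delta^aV=0,\label{chiral}
\end{equation}
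with no sum over $a$. The $Z_c$ current is therefore a chiral partner of $j^{(4)}$, and no admixture of $V$ changes this.

The two light fields in Eq.~(\ref{j4}) can also be contracted with each other, $q\bar q\to b_0=-\qq/12$. Since $\epsilon_{abc}\epsilon_{aec}=2\delta_{be}$, each term in the bracket gives $2b_0V_\mu$. Thus
\begin{equation}
j_\mu=\sin\theta:\!j^{(4)}_\mu\!:+\,\gamma V_\mu,\qquad\gamma=\frac{\qq}{\sqrt2}\Big(\cos\theta-\frac{\sqrt{n_f}}3\sin\theta\Big),\label{split}
\end{equation}
where the colons exclude this contraction.

\section{The two-point correlation function}

\subsection{Constraints from positivity}

Let $\rho_{OO'}(s)$ be the spin-1 spectral density of any two $1^{--}$ operators. With $\sigma\equiv M_B^2$, put
\begin{equation}
K_{OO'}=\int^{s_0}\!ds\,\rho_{OO'}(s)\,e^{-s/\sigma},\qquad m_O^2=\frac{\sigma^2\,\partial_\sigma K_{OO}}{K_{OO}},\qquad P_O=\frac{\lambda_O^2\,e^{-m_Y^2/\sigma}}{K_{OO}},
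\end{equation}
where $\langle0|O_\mu|Y\rangle=\lambda_O\epsilon_\mu$ and the $Y$ is treated as narrow. Then $m_O$ is the sum rule mass and $P_O$ is the share of the $Y$ below $s_0$. The usual pole ansatz is $P_j=1$, in which case we say that the $Y$ saturates $j$. We write $\lambda_Y=\lambda_j$, $f_Y=\lambda_V$ and $\epsilon=P_V$. The following statements do not use the operator product expansion (OPE).

\emph{(i) If $P_j=1$, then for every $O$}
\begin{equation}
K_{Oj}=\lambda_O\lambda_Y\,e^{-m_Y^2/\sigma}.\label{off}
\end{equation}

\emph{(ii) If $P_j=1$, then for every $O$ and real $b$}
\begin{equation}
m^2_{j+bO}=m_Y^2-\frac{b^2K_{OO}}{K_{j+bO,\,j+bO}}\,(m_Y^2-m_O^2).\label{max}
\end{equation}

\emph{(iii) For any $j$, let $j_\perp=j-(K_{Vj}/K_{VV})V$ and $\cos\omega=|K_{Vj}|/\sqrt{K_{VV}K_{jj}}$. Then}
\begin{equation}
\sup_bP_{j+bV}=P_{j_\perp}+\epsilon,\qquad\sqrt{P_j}\le\sqrt\epsilon\,\cos\omega+\sqrt{1-\epsilon}\,\sin\omega.\label{share}
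\end{equation}

To prove (i), note that $\rho$ is a positive semidefinite matrix at each $s$. Its off-diagonal element therefore vanishes wherever $\rho_{jj}$ does, and only the $Y$ pole remains. For (ii), expand $\int^{s_0}ds\,(s-m_Y^2)\rho_{j+bO,\,j+bO}\,e^{-s/\sigma}$ in $b$. The $jj$ and $Oj$ terms are supported at $s=m_Y^2$ and drop out. What is left is $b^2K_{OO}(m_O^2-m_Y^2)$.

For (iii), regard $K$ as a scalar product. The $Y$ is a unit vector whose components along the orthogonal directions $V$ and $j_\perp$ have moduli $\sqrt\epsilon$ and $\sqrt{P_{j_\perp}}$. Its largest squared overlap with a unit vector in their plane is $\epsilon+P_{j_\perp}\le1$. Its overlap with the direction of $j$ is at most $\sqrt\epsilon\cos\omega+\sqrt{P_{j_\perp}}\sin\omega$. This completes the proof.

For a charmonium current, $m_O<m_Y$. Equation~(\ref{max}) then says that \emph{a saturated mixture maximizes the sum rule mass}. If a four-quark current alone gives a mass above $m_Y$, no charmonium admixture is saturated by the $Y$ at the same $\sigma$ and $s_0$. This applies to the tensor currents of Ref.~\cite{wang}, where mixing is used to bring the mass down to $4.26\GeV$.

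The number $\epsilon$ is bounded by data. Neglecting the light-quark part of the electromagnetic current, which requires charm annihilation,
\begin{equation}
\Gamma_{ee}=\frac{16\pi\alpha^2}{27}\,\frac{f^2}{m^3}.\label{gee}
\end{equation}
We use $\Gamma_{ee}(J/\psi)=5.53\keV$ \cite{pdg} and $\Gamma_{ee}(Y)<0.58\keV$ at 90\% C.L. \cite{mo}. Since $K_{VV}\ge f_\psi^2e^{-m_\psi^2/\sigma}$,
\begin{equation}
\epsilon\le0.27\,e^{-(m_Y^2-m_\psi^2)/\sigma},\label{eps}
\end{equation}
which is $0.010$ at $\sigma=2.5\GeV^2$ and $0.018$ at $3.0\GeV^2$. By (iii), mixing with $V$ raises the share of the $Y$ above that of $j_\perp$ by less than two percentage points, whatever the four-quark operator.

\subsection{The OPE side}

With $r=|x|$ and $\hat x=x/r$, the propagators are $S_c=A\,\gamma\!\cdot\!\hat x+B$ and $S_q=a\,\gamma\!\cdot\!\hat x+b$, where
\begin{equation}
A=\frac{m_c^2K_2(m_cr)}{4\pi^2r},\qquad B=\frac{m_c^2K_1(m_cr)}{4\pi^2r},\qquad a=\frac1{2\pi^2r^3},\qquad b=b_0\,e^{-m_0^2r^2/16},
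\end{equation}
and $K_{1,2}$ are Bessel functions. The first-order term of $b$ is the mixed condensate $m_0^2\qq$. Its exponentiation is the Gaussian nonlocal condensate of Ref.~\cite{nlc}. We work at leading order in $\alpha_s$, and omit the gluon condensate and diagrams in which a gluon connects different quark lines.

A loop with vertices $\Gamma$ at $x$ and $\Gamma'$ at $0$ equals $-\mathrm{tr}[\Gamma S_c(x)\Gamma'S_q(-x)]$. The nonzero ones are
\begin{align}
\langle D\bar D\rangle&=4(Aa+Bb),&\langle D^*_\mu\bar D^*_\nu\rangle&=4(Aa+Bb)\delta_{\mu\nu}-8Aa\,\hat x_\mu\hat x_\nu,\nonumber\\
\langle D_0\bar D_0\rangle&=4(Aa-Bb),&\langle D_{1\mu}\bar D_{1\nu}\rangle&=4(Aa-Bb)\delta_{\mu\nu}-8Aa\,\hat x_\mu\hat x_\nu,\label{loops}\\
\langle D\bar D_{1\mu}\rangle&=-\langle D_{1\mu}\bar D\rangle=4(Ab+Ba)\hat x_\mu,&\langle D_0\bar D^*_\mu\rangle&=\langle D^*_\mu\bar D_0\rangle=-4i(Ab-Ba)\hat x_\mu.\nonumber
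\end{align}
Loops with the barred bilinear at $x$ follow by charge conjugation, under which only $D^*$ acquires a minus sign.

Each connected four-quark correlator is a product of two loops. It has the form $16\mathcal N(G_1\delta_{\mu\nu}-G_2\hat x_\mu\hat x_\nu)$, with color factor $\mathcal N=12$ for antitriplet diquarks, and
\begin{align}
\langle j^{(4)}j^{(4)}\rangle=\langle j'^{(4)}j'^{(4)}\rangle&:&G_1^Y&=A^2a^2-B^2b^2,&G_2^Y&=2A^2a^2-B^2a^2-A^2b^2,\nonumber\\
\langle JJ\rangle&:&G_1^Z&=(Aa+Bb)^2,&G_2^Z&=2Aa(Aa+Bb),\label{G}\\
\langle JJ'\rangle&:&G_1^{X}&=0,&G_2^{X}&=A^2b^2-B^2a^2.\nonumber
\end{align}
In addition $\langle j^{(4)}j'^{(4)}\rangle=0$. The Borel transforms $K_Y$, $K_Z$, $K_X$ and $K_V\equiv K_{VV}$ are derived in Appendix~A. The perturbative, $\qq$ and $\qq^2$ terms of $K_Y$ and $K_Z$ agree with Refs.~\cite{dias,matheus}.

Equation~(\ref{split}) now gives
\begin{equation}
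K_{jj}=\sin^2\!\theta\,K_Y+\gamma^2K_V,\qquad K_{Vj}=\gamma K_V.\label{Kjj}
\end{equation}
Inserting this in Eq.~(\ref{off}), with $K_{jj}=\lambda_Y^2e^{-m_Y^2/\sigma}$, determines the angle:
\begin{equation}
\Big|\cot\theta-\frac{\sqrt{n_f}}3\Big|=\frac1{|\qq|}\sqrt{\frac{2\epsilon}{1-\epsilon}\,\frac{K_Y}{K_V}}\,.\label{window}
\end{equation}

Reference~\cite{dias} keeps the contraction of Eq.~(\ref{split}) in the interference term but not in $\langle j^{(4)}j^{(4)}\rangle$: its Eq.~(A7) equals our connected $\qq^2$ term. The omission replaces $(\cos\theta-\frac13\sin\theta)^2$ by $\cos\theta(\cos\theta-\frac23\sin\theta)$, which vanishes at $56^\circ$. Their interference term also has a mixed-condensate part, Eq.~(A11), which amounts to $\frac13\to\frac13+\delta$ with $\delta\simeq0.03$ and moves this zero to $54^\circ$. Near the fitted angle, therefore, the $J/\psi$ is cancelled in the sum rule although the current still creates it.

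\subsection{Numerical analysis}

We take the inputs of Ref.~\cite{dias}: $m_c=1.23\GeV$, $\qq=-(0.23\GeV)^3$, $m_0^2=0.8\GeV^2$ and $s_0^Y=(4.7\GeV)^2$. We also use $s_0^Z=(4.4\GeV)^2$, $m_Y=4.222\GeV$ and $m_Z=3.887\GeV$. The sum rules are evaluated at $m_c^2/\sigma=0.6$ and $0.5$, that is, at $\sigma=2.52$ and $3.03\GeV^2$. These points lie close to the ends of the window of Ref.~\cite{dias}, and pairs of numbers below refer to them. The terms are listed in Table~\ref{t1}.

\begin{table}[h]
\caption{Borel transforms after continuum subtraction, with unsubtracted values in parentheses. The units are $10^{-7}\GeV^{10}$, except for $K_V$, which is in $\GeV^4$. The function $T$ is defined in Sec.~IV and is given for $\chi=3/2$.}\label{t1}
\begin{ruledtabular}
\begin{tabular}{llcc}
&Term&$\sigma=2.52\GeV^2$&$\sigma=3.03\GeV^2$\\\hline
$K_Y$&perturbative&4.51 (7.29)&14.50 (32.06)\\
&$\qq^2$&$-0.87$ ($-0.87$)&$-1.93$ ($-1.93$)\\
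$K_Z$&perturbative&3.05 (7.06)&8.88 (31.02)\\
&$\qq$&4.25 (5.85)&11.82 (19.44)\\
&$\qq^2$&0.99 (1.01)&2.25 (2.32)\\
$T$&$\qq$&1.22 (2.21)&3.30 (7.88)\\
&$\qq^2$&0.69 (0.72)&1.57 (1.70)\\
$K_V$&perturbative&0.0332 (0.0334)&0.0655 (0.0668)
\end{tabular}
\end{ruledtabular}
\end{table}

Consider first $\theta=53^\circ$ and $n_f=1$. As a check, we make the omission described above and include $\delta$. At the first point this gives a mass of $4.3\GeV$ and $\lambda_Y=0.019\GeV^5$, close to the published $4.26\GeV$ and $0.020\GeV^5$. The complete expression (\ref{Kjj}) gives instead masses of $3.7$ and $3.9\GeV$. By Eq.~(\ref{share}), the $Y$ can supply at most $56\%$ of the supposed pole at the first point.

The next test does not involve the omitted term. Inserting the published mass and residue in Eq.~(\ref{off}) with $O=V$ gives $f_Y=6.4$ and $3.8\GeV^2$, so that
\begin{equation}
\Gamma_{ee}(Y)=52\ \text{and}\ 19\keV\qquad(\theta=53^\circ).
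\end{equation}
Including $\delta$ lowers these values to $45$ and $16\keV$. They exceed the limit by a factor of more than 25.

The same sum rule was evaluated in Ref.~\cite{bdecay} at $\sigma=8$--$25\GeV^2$, with the result $f_Y=(0.90\pm0.32)\GeV^2$. A pole at $m_Y$ would give one value of $f_Y$ for all $\sigma$. The growth by a factor of four to seven in the window where $\lambda_Y$ was extracted is due to the $J/\psi$.

By Eq.~(\ref{eps}), the right side of Eq.~(\ref{window}) is at most $0.04$ at the first point. Allowing $0\le\delta\le0.03$, we find
\begin{equation}
68^\circ\lesssim\theta\lesssim74^\circ\quad(n_f=1),\qquad61^\circ\lesssim\theta\lesssim67^\circ\quad(n_f=2).\label{theta}
\end{equation}
The angle of Ref.~\cite{aliev} is the complement of the first range; a diagonalization alone does not say which combination belongs to the $Y$. Radiative corrections will shift Eq.~(\ref{theta}), but not statements (i)--(iii).

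In this range the admixture only removes the charmonium contained in $j^{(4)}$, and the sum rule is that of $K_Y$. It gives
\begin{equation}
m_j=4.32\ \text{and}\ 4.34\GeV,\qquad\lambda_Y/\sin\theta=0.021\GeV^5,
\end{equation}
with pole contributions of $57\%$ and $42\%$. Given the uncertainty of $0.13\GeV$ quoted in Ref.~\cite{dias}, this is compatible with the $Y$, so the mass does not exclude these angles. The function $K_Z$ gives a mass of about $3.9\GeV$ and $\lambda_Z=0.018\GeV^5$, consistent with $(0.015\pm0.003)\GeV^5$ \cite{diasZ}.

\section{The vertex function and the decay width of the $Y(4260)$}

Let $g$ be the amplitude for $Y(p)\to Z_c^a(p')\pi^a(q)$ with both polarizations orthogonal to $p$ and $q$. The longitudinal amplitude differs from it at order $k^2$, where $k=0.293\GeV$ is the pion momentum. Summing over the three charge states,
\begin{equation}
\Gamma(Y\to Z_c\pi)=\frac{3g^2k}{8\pi m_Y^2}=1.96\MeV\times\Big(\frac g{\mathrm{GeV}}\Big)^2.\label{width}
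\end{equation}
Dropping the longitudinal mode altogether would reduce this by one third. The total width $49\MeV$ corresponds to $|g|=5.0\GeV$. As in Ref.~\cite{diasZ}, we assume that the $Z_c(3900)$ saturates $J^a$.

\subsection{Soft-pion relation}

By Eq.~(\ref{chiral}), the soft-pion theorem gives, for transverse polarization,
\begin{equation}
\lim_{q\to0}|\langle Z_c^a\pi^a|j|0\rangle|=\frac{|\langle Z_c^a|\delta^aj|0\rangle|}{F_\pi}=\sin\theta\,\frac{|\lambda_Z+\lambda_Z'|}{2F_\pi}.
\end{equation}
Here $F_\pi=92.1\MeV$, and $\lambda_Z'$ is the coupling of the $Z_c$ to $J'$. By the argument for (i), $\lambda_Z'/\lambda_Z=K_X/K_Z$, which is below $1\%$.

If the $Y$ pole dominates this form factor, it equals $\lambda_Yg/(m_Y^2-p^2)$. The soft point is $p^2=m_Z^2$, so
\begin{equation}
|g|=\frac{m_Y^2-m_Z^2}{2F_\pi}\,\frac{\lambda_Z\sin\theta}{\lambda_Y}=13\GeV,\qquad\Gamma(Y\to Z_c\pi)\simeq0.3\GeV.\label{GT}
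\end{equation}
This Goldberger--Treiman relation assumes that states above $s_0$ do not add a slowly varying term to the form factor. The following sum rule does not need that assumption.

\subsection{Light-cone sum rule}

Consider the component orthogonal to $p$ and $q$ of
\begin{equation}
i\int d^4x\,e^{ip'\cdot x}\langle\pi^a(q)|T\{J^a_\mu(x)j_\nu(0)\}|0\rangle .
\end{equation}
Its double pole is $\lambda_Y\lambda_Zg/[(m_Y^2-p^2)(m_Z^2-p'^2)]$.

On the OPE side, the term $\gamma V$ of Eq.~(\ref{split}) contributes only when both quarks of the pion come from $J^a(x)$. The result depends on $p^2$ alone and is removed by a double Borel transform. In the remaining diagrams one light propagator is replaced by a pion matrix element, whose pseudoscalar part is
\begin{equation}
S_q\to\frac{i\gamma_5\tau^a}{F_\pi}\int_0^1du\,e^{iuq\cdot x}\,\tilde b(u,r),\qquad\tilde b=b_0\,e^{-\chi(u)m_0^2r^2/16}.\label{pion}
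\end{equation}
The twist-three amplitude $\tilde b(u,0)$ is constant in $u$ when three-particle amplitudes are neglected \cite{bf}. The soft-pion theorem fixes $b_0$ and requires $\int_0^1du\,\chi(u)=1$.

Only $\chi\equiv\chi(1/2)$ will be needed. Our central choice is $\chi(u)=6u(1-u)$, as for a Gaussian light-cone wave function, so that $\chi=3/2$. A flat profile, $\chi=1$, gives a larger coupling.

Apart from the factor $\tau^a/F_\pi$ and the $u$ integral, the pion loops are
\begin{equation}
\langle D^*_\mu\bar D_{1\nu}\rangle_\pi=4iB\tilde b\,\delta_{\mu\nu},\qquad\langle D^*_\mu\bar D\rangle_\pi=\langle D\bar D^*_\mu\rangle_\pi=4iA\tilde b\,\hat x_\mu,\qquad\langle D\bar D_0\rangle_\pi=4B\tilde b.
\end{equation}
Multiplying by the spectator loops (\ref{loops}), the correlator of $J^a$ with $j^{(4)}$ becomes $-(16\mathcal N/F_\pi)(G_1^T\delta_{\mu\nu}-G_2^T\hat x_\mu\hat x_\nu)$, where
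\begin{equation}
G_1^T=B\tilde b\,(Aa+Bb),\qquad G_2^T=A\tilde b\,(Ab+Ba).\label{GTT}
\end{equation}
The correlator with $j'^{(4)}$ is the same with the opposite sign. For $\tilde b=b$, Eqs.~(\ref{G}) and (\ref{GTT}) satisfy $2G^T=G^Z+G^X-G^Y$. This is the Ward identity implied by Eq.~(\ref{chiral}), and it checks all relative signs and the normalization.

Let $T(u,\sigma)$ be the Borel transform of Eq.~(\ref{GTT}), normalized like $K_Y$. For $q^2=0$ we have $(p'+uq)^2=up^2+(1-u)p'^2$. Up to a phase, the OPE side is therefore
\begin{equation}
\frac{\sin\theta}{F_\pi}\int_0^1du\int_0^\infty d\tau\;T(u,1/\tau)\,e^{\tau[up^2+(1-u)p'^2]}.
\end{equation}
In the variables $\tau_1=u\tau$ and $\tau_2=(1-u)\tau$ the measure is $d\tau_1d\tau_2/\tau$. The double Borel transform at $\tau_1=\tau_2=1/(2\sigma)$ is thus $\sin\theta\,\sigma T(1/2,\sigma)/F_\pi$.

At this point the other two-particle amplitudes of twist two and three drop out. Each comes with one explicit power of $q$. Since both Lorentz indices are orthogonal to $q$, this power can appear only as $q\cdot x$. Integration by parts turns it into the $u$ derivative of an amplitude symmetric under $u\to1-u$, and that derivative vanishes at $u=1/2$. We neglect twist-four and three-particle amplitudes.

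The Borel weight depends only on the sum $s+s'$ of the two dispersion variables. Following Ref.~\cite{bbkr}, we subtract the continuum above $(s+s')/2=\bar s_0$, and we take $\bar s_0=(s_0^Y+s_0^Z)/2$. Writing $T$ for the subtracted $T(1/2,\sigma)$,
\begin{equation}
\lambda_Y\lambda_Z\,|g|\,e^{-(m_Y^2+m_Z^2)/2\sigma}=\sin\theta\,\frac{\sigma T}{F_\pi}.\label{lcsr}
\end{equation}
Equations~(\ref{Kjj}) and (\ref{window}) give $\lambda_Y^2e^{-m_Y^2/\sigma}=\sin^2\!\theta\,K_Y/(1-\epsilon)$. Up to a correction below $1\%$,
\begin{equation}
|g|=\frac{\sigma\,T}{F_\pi\sqrt{K_YK_Z}}\,.\label{main}
\end{equation}
The mixing angle, the hadron masses and the color factor have all cancelled.

\subsection{Numerical analysis}

Table~\ref{t1} gives $|g|=9.5$ and $9.4\GeV$, and hence
\begin{equation}
\Gamma(Y\to Z_c\pi)\simeq0.18\GeV .\label{result}
\end{equation}
One may instead insert in Eq.~(\ref{lcsr}) the published values $\theta=53^\circ$, $\lambda_Y=0.020\GeV^5$ and $\lambda_Z=0.015\GeV^5$, which include the gluonic terms we omit. This gives $9.5$ and $9.8\GeV$.

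\begin{table}[h]
\caption{The coupling $|g|$ in GeV from Eq.~(\ref{main}), with one input changed at a time. The measured total width corresponds to $5.0\GeV$.}\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcc}
&$\sigma=2.52\GeV^2$&$\sigma=3.03\GeV^2$\\\hline
central values&9.5&9.4\\
$\chi=1$&13.3&12.6\\
$\bar s_0=s_0^Z$&8.1&7.7\\
no continuum subtraction&8.5&7.9\\
$m_0^2=0.9\GeV^2$&8.2&8.4\\
$\qq=-(0.26\GeV)^3$&15.9&14.8\\
$\qq=-(0.20\GeV)^3$&5.9&6.0
\end{tabular}
\end{ruledtabular}
\end{table}

The variations in Table~\ref{t2} correspond to widths between $0.07$ and $0.5\GeV$. The smallest comes from a condensate well below the lattice value, $-(0.272(5)\GeV)^3$ at a scale of $2\GeV$ \cite{flag}, or about $-(0.25\GeV)^3$ at $1\GeV$.

The main systematic uncertainty is the $r$ dependence in Eq.~(\ref{pion}). If all the exponentials are truncated at first order in $m_0^2$, we find $|g|=11.5$ and $11.6\GeV$ for $\chi=1$, but $4.7$ and $6.6\GeV$ for $\chi=3/2$. In the latter case the first-order terms cancel up to $83\%$ of the leading ones. Such a truncation is not reliable, which is why we keep the exponential. The soft-pion value (\ref{GT}) does not depend on $\chi$ at all.

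\subsection{Other currents}

Since $\mathcal N$ cancels, Eqs.~(\ref{GT}) and (\ref{main}) also hold for sextet diquarks and for the local $D_1\bar D$ and $D_0\bar D^*$ molecular currents. In each case the $Z_c$ is assumed to saturate the partner with the same color structure. The result does not cover currents with derivatives, such as the one appropriate to the narrow $D_1(2420)$.

Consider now $\cos\varphi\,j^{(4)}+\sin\varphi\,j'^{(4)}$. By Eq.~(\ref{G}), its connected correlator is $K_Y$ for every $\varphi$. Its soft-pion amplitude and its vertex function are both proportional to $\cos\varphi-\sin\varphi$. Therefore
\begin{equation}
\Gamma(Y\to Z_c\pi)\simeq0.18\,(1-\sin2\varphi)\GeV,
\end{equation}
and for central inputs the measured width requires $|\varphi-45^\circ|\lesssim22^\circ$. The center of this interval is
\begin{equation}
j^+_\mu=\tfrac1{\sqrt2}\big(j^{(4)}_\mu+j'^{(4)}_\mu\big),\label{inv}
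\end{equation}
which by Eq.~(\ref{chiral}) is invariant under $SU(2)_L\times SU(2)_R$.

The soft-pion amplitude of $j^+$ vanishes exactly in the chiral limit. Its correlator with $V$ has no term linear in $\qq$ or in the mixed condensate, because these operators are not chirally invariant. At this order $j^+$ thus gives the mass $4.3\GeV$ with no charmonium admixture and no large $Z_c\pi$ width. A state that saturates $j^+$ supplies only half of the connected pole term of $j^{(4)}$, since the orthogonal combination has the same correlator.

\section{Summary and Conclusions}

We have tested the mixed charmonium-tetraquark current for the $Y(4260)$ at all mixing angles. Statements (i)--(iii) follow from positivity alone. They show that a saturated mixture maximizes the sum rule mass and that its angle is fixed by the electronic width. At leading order this excludes all angles outside the range (\ref{theta}), including the value $53^\circ$ adopted so far.

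Inside that range the mass is acceptable, but we find $\Gamma(Y\to Z_c\pi)\simeq0.18\GeV$. This is some forty times the revised $J/\psi\pi\pi$ width \cite{charm}, and more than three times the measured total width. The earlier estimates of a small partial width left the question open. The present ones disfavor the current at every angle, and select the chirally invariant current (\ref{inv}) in its place.

The width is a sum rule estimate and not a theorem. It relies on $Z_c$ dominance, on a model for the nonlocal condensate, and on the leading-order pole ansatz, whose use for tetraquarks has been questioned \cite{lucha}. For the same reasons, passing our two tests does not establish that $j^+$ describes the $Y(4260)$.

\appendix
\section{The Borel transforms}

A function $G(r)$ with spectral density $\rho$ satisfies
\begin{equation}
G(r)=\frac1{16\pi^2}\int_0^\infty d\sigma\,e^{-\sigma r^2/4}\,\hat G(\sigma),\qquad\hat G(\sigma)=\int ds\,\rho(s)\,e^{-s/\sigma}.
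\end{equation}
Multiplying $G$ by $e^{-\nu r^2/4}$ shifts $\sigma\to\sigma-\nu$ in $\hat G$. Multiplying it by $4/r^2$ applies the integration $I=\int_0^\sigma d\sigma$. The Fourier transform of $x_\mu x_\nu e^{-\sigma r^2/4}$ contains $2\delta_{\mu\nu}/\sigma$ times that of the Gaussian. Hence the transverse part of $G_1\delta_{\mu\nu}-G_2\hat x_\mu\hat x_\nu$ has the Borel transform
\begin{equation}
\hat G_1-\frac1{2\sigma}\,I\hat G_2.\label{rule}
\end{equation}

For the heavy propagator, $\hat B=m_ce^{-m_c^2/\sigma}$ and $\widehat{A/r}=\frac12\sigma e^{-m_c^2/\sigma}$. Products become convolutions in $\sigma$. Define
\begin{equation}
\langle f\rangle_1=\int_0^1d\alpha\,f\,e^{-s_*/\sigma}\Big|_{\beta=1-\alpha},\qquad\langle f\rangle_2=\int_{\xi<1}d\alpha\,d\beta\,f\,e^{-s_*/\sigma},
\end{equation}
with $\alpha,\beta>0$, $\xi=\alpha+\beta$ and $s_*=m_c^2\xi/(\alpha\beta)$. Then
\begin{equation}
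\widehat{B^2}=\frac{m_c^2\sigma\langle1\rangle_1}{16\pi^2},\qquad\widehat{AB/r}=\frac{m_c\sigma^2\langle1\rangle_1}{64\pi^2},\qquad\widehat{4A^2/r^2}=\frac{\sigma^3\langle\alpha\beta\rangle_1}{16\pi^2}.
\end{equation}
For $f$ homogeneous of degree $d$ in $\alpha$ and $\beta$,
\begin{equation}
I^k\big[\sigma^{d+1}\langle f\rangle_1\big]=\frac{\sigma^{d+1+k}}{(k-1)!}\,\big\langle f\,(1-\xi)^{k-1}\big\rangle_2 .
\end{equation}

Applying Eq.~(\ref{rule}) to Eqs.~(\ref{G}) and (\ref{GTT}), with $\mathcal N=12$ and $\nu_0=m_0^2/4$, we obtain
\begin{align}
K_Y&=k_0+k_0'-k_6(2\nu_0)+k_6'(2\nu_0),&K_Z&=k_0+2k_3(\nu_0)+k_6(2\nu_0),\nonumber\\
T&=k_3(\chi\nu_0)+k_6(\nu_0+\chi\nu_0)-k_6'(\nu_0+\chi\nu_0),&K_X&=k_0'-k_6'(2\nu_0),
\end{align}
where
\begin{align}
k_0&=\frac{3\sigma^5}{128\pi^6}\langle\alpha\beta(1-\xi^2)\rangle_2,\qquad k_0'=\frac{m_c^2\sigma^4}{256\pi^6}\langle(1-\xi)^3\rangle_2,\nonumber\\
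k_3(\nu)&=\frac{m_c|\qq|}{32\pi^4}\Big[\sigma'^3\langle\xi\rangle_2-\frac{\sigma'^4}{2\sigma}\langle\xi(1-\xi)\rangle_2\Big],\\
k_6(\nu)&=\frac{m_c^2\qq^2}{12\pi^2}\,\sigma'\langle1\rangle_1,\qquad k_6'(\nu)=\frac{\qq^2}{24\pi^2}\,\frac{\sigma'^3}\sigma\langle\alpha\beta\rangle_1 .\nonumber
\end{align}
In $k_3$, $k_6$ and $k_6'$ the brackets are evaluated at $\sigma'=\sigma-\nu$. For the charm current, $G_1=12(A^2+B^2)$ and $G_2=24A^2$ give
\begin{equation}
K_V=\frac3{2\pi^2}\big[\sigma^2\langle\alpha\beta\rangle_1+m_c^2\sigma\langle1\rangle_1\big].
\end{equation}

A term $\sigma^ne^{-s_*/\sigma}$ has spectral density $(s-s_*)^{n-1}/(n-1)!$. Its continuum part is obtained by multiplying it by $\Gamma(n,\zeta)/\Gamma(n)$, with $\zeta=\max[0,(s_0-s_*)/\sigma]$. In $T$ one uses $\bar s_0$, and $n+1$ in place of $n$ because of the factor $\sigma$ in Eq.~(\ref{lcsr}). We compute the continuum parts through second order in $\nu$. The second-order terms change $T$ by about $1\%$ and the other totals by less.

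All integrals are one-dimensional. With $y=s_*/m_c^2$, $\xi=t/y$ and $\alpha\beta=t/y^2$,
\begin{equation}
\langle f\rangle_2=\int_4^\infty\frac{2\,dy}{y^3}\,e^{-m_c^2y/\sigma}\int_4^y\frac{f\,dt}{\sqrt{1-4/t}},
\end{equation}
and the inner integral is elementary. The outer ones were evaluated by hand with the trapezoidal rule in $\eta=\sqrt{y-4}$, with step $1/2$. This rule reproduces the closed form $\langle1\rangle_1=ze^{-z}[K_1(z)-K_0(z)]$, $z=2m_c^2/\sigma$, to five digits. For reference, the unshifted and unsubtracted brackets, multiplied by $10^3$, are
\begin{center}
\begin{tabular}{c|cccccc}
$m_c^2/\sigma$&$\langle\alpha\beta(1-\xi^2)\rangle_2$&$\langle(1-\xi)^3\rangle_2$&$\langle\xi\rangle_2$&$\langle\xi(1-\xi)\rangle_2$&$\langle1\rangle_1$&$\langle\alpha\beta\rangle_1$\\\hline
0.6&0.2841&0.0947&6.790&0.898&41.96&9.397\\
0.5&0.5017&0.2007&11.62&1.643&66.54&14.72
\end{tabular}
\end{center}

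\end{document}
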